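# Endomorphisms of algebras of polynomial integro-differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endomorphisms of the algebra $\mathbb I_n$ of polynomial integro-differential operators in $n$ variables over a field of characteristic zero are considered. It is proved that each of them is an automorphism. This analogue of the Dixmier conjecture was established by Bavula for $n=1$ and conjectured by him for every $n$. The same assertion is obtained for a wider family of algebras, including the Jacobian algebras. The proof follows an endomorphism through finitely many prime quotients, built on the monoids $B^d\times\mathbb Z^e$, where $B$ is the bicyclic monoid.

Mathematics Subject Classification: 16W20, 16S32, 16S36, 16P90, 20M25

**Contents**

- Introduction
- 1\. Prime quotients and annihilating pairs
- 2\. Endomorphisms of $T_n$
- 3\. Applications

## Introduction

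Let $K$ be a field of characteristic zero and let $n\ge 1$. We denote by $\mathbb I_n$ the algebra of operators on $K[x_1,\dots,x_n]$ generated by the multiplications $x_i$, the derivations $\partial_i$ and the integrations $\int_i$ from $0$ to $x_i$. It is called the algebra of polynomial integro-differential operators. Put $p_i=\int_i$, $q_i=\partial_i$ and $h_i=x_i\partial_i$. Then $x_i=h_ip_i$ and

$$q_ip_i=1,\qquad h_ip_i=p_i(h_i+1),\qquad h_iq_i=q_i(h_i-1),\qquad h_i(1-p_iq_i)=0, \tag{1}$$

while generators with different indices commute. So $\mathbb I_n$ contains the Weyl algebra $A_n$, and also the monoid algebra $K[B^n]$, where $B=\langle p,q\colon qp=1\rangle$ is the bicyclic monoid. The ideals of $\mathbb I_n$ were described by Bavula in [2] and its automorphisms in [3]. Adjoining to $A_n$ the inverses of the operators $\partial_ix_i$ produces a larger algebra $\mathbb A_n$, called the Jacobian algebra [1].

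Dixmier [6] asked whether every endomorphism of $A_1$ is an automorphism. The same statement for all the algebras $A_n$ is equivalent to the Jacobian conjecture in all dimensions [5, 11]. In [4] Bavula proved that every endomorphism of $\mathbb I_1$ is an automorphism, and he conjectured that this holds for every $\mathbb I_n$. As far as we know, no case $n\ge2$ has been settled. The proof for $n=1$ depends on the index of Fredholm operators. For $n\geq 2$ the generators $p_i,q_i$ are no longer Fredholm, and there are $2^n$ prime ideals to control in place of two. The purpose of this paper is to prove the conjecture, together with its analogue for $\mathbb A_n$.

The approach has a parallel in the work of Jaszuńska and Okniński [8] on the algebra $K[M]$ of the Chinese monoid. There, equalities $\alpha K[M]\beta=0$ force a prime ideal to contain one member of each pair $\alpha,\beta$. The choices lead to finitely many quotients, which embed into the algebras of monoids $B^d\times \mathbb Z^e$. The radical is then found by induction, a copy of $B$ being removed by means of the ideal of finite matrices in $R[B]$. Here we study the image of an endomorphism. Annihilating pairs decide where each bicyclic factor is sent, and ideals of finite matrices carry the induction. The ideals and the involution that we use are those of [1, 2]. The idea of combining an index with eigenvalues is taken from [4]; here it is applied over a division ring.

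Algebras, modules and homomorphisms are unital and $K$-linear, except that ideals are sometimes treated as rings. We write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The Gelfand–Kirillov dimension is denoted by $\operatorname{GK}$.

In Section 1 we introduce a family of algebras $T_n$ containing $\mathbb I_n$ and $\mathbb A_n$, and we describe their prime quotients. An endomorphism of $T_n$ is shown to determine a permutation of the bicyclic factors (Theorem 1.2.5) and to induce an automorphism of the simple quotient (Corollary 1.3.2).

In Section 2 bijectivity is lifted through the remaining quotients, one matrix ideal at a time (Proposition 2.2.3). This leads to the main result, Theorem 2.3.1: every endomorphism of $T_n$ is an automorphism.

In Section 3 we deduce Bavula's conjecture, describe all solutions of the relations (1) in $\mathbb I_n$, and extend the result to operators depending on parameters. We also explain why the theorem has no bearing on Dixmier's question itself.

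## 1. Prime quotients and annihilating pairs

The algebras $T_n$ are defined in Part 1.1. In Parts 1.2 and 1.3 an endomorphism is examined in those quotients in which exactly one bicyclic factor survives.

### 1.1. The algebras $T_n$ and their quotients

**1.1.1 Notation.** Let $V$ be a vector space with a basis $v_0,v_1,\dots$, and put $v_{-1}=0$. Define
$$pv_k=v_{k+1},\qquad qv_k=v_{k-1},\qquad hv_k=kv_k,\qquad e=1-pq .$$
The operators $p,q,h$ satisfy (1). The elements $e_{kl}=p^keq^l$ are the matrix units [7]. They span the ring $F$ of matrices with finitely many nonzero entries.

Fix an algebra $\Lambda$ lying between the polynomial ring $K[h]$ and its field of fractions $K(h)$, and invariant under $h\mapsto h\pm1$. By Bézout's identity, $\Lambda$ is a localization of $K[h]$. Let $D=\bigoplus_{s\in\mathbb Z}p^s\Lambda$ be the skew Laurent polynomial ring with $f(h)p=pf(h+1)$.

**1.1.2 Definition.** By $T=T(\Lambda)$ we mean the set of linear maps $a\colon V\to V$ for which there exist $f_s\in\Lambda$, $s\in\mathbb Z$, almost all zero, such that
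$$av_k=\sum_s f_s(k)\,v_{k+s}\qquad\text{for all sufficiently large }k .$$

This is an algebra, and $a\mapsto\sum_sp^sf_s(h)$ is a homomorphism of $T$ onto $D$ with kernel $F$. Transposition of matrices, $a\mapsto a^\top$, is an involution of $T$. It fixes $h$, interchanges $p$ and $q$, and preserves $F$. The induced involution of $D$ fixes $\Lambda$ and inverts $p$. We put $T_n=T^{\otimes n}$ and $D_n=D^{\otimes n}$, with $D_0=K$.

**1.1.3 Examples.** Identify $V$ with $K[x]$ by $v_k=x^k/k!$. Then $p=\int$, $q=\partial$, $h=x\partial$ and $x=hp$. The algebra generated by these operators contains $F$ and maps onto $\bigoplus_s p^sK[h]$. Hence $T_n=\mathbb I_n$ for $\Lambda=K[h]$.

Since $\partial x=h+1$ and $p=x(h+1)^{-1}$, we see in the same way that $T_n=\mathbb A_n$ for $\Lambda=K[h,(h+k)^{-1}\colon k\in\mathbb Z]$.

**1.1.4 Notation.** Let $p_i,q_i,h_i,e_i$ be the copies of $p,q,h,e$ in the $i$-th factor of $T_n$. The same letters are used for their images in quotients. Let $J_i$ be the ideal generated by $e_i$; it is obtained by replacing the $i$-th factor $T$ by $F$. For $X\subseteq[n]$ put
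$$C_X=\bigotimes_{i\notin X}D,\qquad R_X=T_n\Big/\sum_{i\notin X}J_i=T^{\otimes X}\otimes C_X,$$
$$F_X=F^{\otimes X}\otimes C_X,\qquad V_X=V^{\otimes X}\otimes C_X .$$
Then $V_X$ is an $(R_X,C_X)$-bimodule. It is faithful on the left and free on the right, with the basis $v_\alpha$, $\alpha\in\mathbb N^X$. The ideal $F_X$ of $R_X$ consists of the finite matrices $\sum c_{\alpha\beta}e_{\alpha\beta}$ over $C_X$.

In particular, $R_{[n]}=T_n$ and $R_\emptyset=F_\emptyset=D_n$. The elements $p_i,q_i$ generate in $R_X$ the algebra $K[B^{|X|}\times\mathbb Z^{n-|X|}]$. Applying $\top$ in each factor gives an involution of $R_X$ that preserves $F_X$.

**1.1.5 Lemma.** *Let $X\subseteq [n]$. Let $L_k$ be the intersection of the kernels of the natural maps $R_X\to R_Y$, where $Y\subseteq X$ and $|Y|<k$. Then $L_0=R_X$, $L_{|X|}=F_X$, and for $0\le k<|X|$ the natural maps induce a bijection*
$$L_k/L_{k+1}\longrightarrow\bigoplus_{Y\subseteq X,\ |Y|=k}F_Y .$$

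*Proof.* Write $T=F\oplus Z$ as a vector space. Then $R_X=\bigoplus_{Y\subseteq X}Z_Y$, where $Z_Y=F^{\otimes Y}\otimes Z^{\otimes(X\setminus Y)}\otimes C_X$. The map $R_X\to R_Y$ kills $Z_{Y'}$ for $Y'\not\subseteq Y$, is injective on the sum of the other summands, and takes $Z_Y$ onto $F_Y$. Hence $L_k=\bigoplus_{|Y|\ge k}Z_Y$, and all the claims follow. ∎

We need the following properties of the Gelfand–Kirillov dimension, see [9]. It does not increase on passing to subalgebras and homomorphic images. Moreover,
$$\operatorname{GK}M_r(A)=\operatorname{GK}A,\quad \operatorname{GK}A[t]=\operatorname{GK}A+1,\quad \operatorname{GK}(A\otimes A')\le\operatorname{GK}A+\operatorname{GK}A'.$$

**1.1.6 Lemma.** *The algebra $D_m$ is a simple noetherian domain. It is $\mathbb Z^m$-graded by the exponents of $p_1,\dots,p_m$, and its units are homogeneous. Moreover, $\operatorname{GK}D_m<\operatorname{GK}D_{m+1}<\infty$.*

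*Proof.* The component of degree zero is $\Lambda^{\otimes m}$, a localization of $K[h_1,\dots,h_m]$. As an iterated skew Laurent polynomial ring over it, $D_m$ is a noetherian domain [10, Chapter 1]. Comparing the highest and the lowest terms in the lexicographic order shows that units are homogeneous.

The homogeneous components are the joint eigenspaces of the maps $[h_i,-]$. So a nonzero ideal is graded, and therefore it contains a nonzero polynomial $f(h_1,\dots,h_m)$. Choose $f$ of least total degree. Each $p_i^{-1}fp_i-f$ has smaller degree, so it is zero. Thus $f$ is constant, and $D_m$ is simple.

A finitely generated subalgebra of $D$ lies in the algebra generated by $p^{\pm1},h,g(h)^{-1}$ for a suitable polynomial $g\ne0$. Put $g_N=\prod_{|k|\le N}g(h+k)^N$. A product of at most $N$ of these generators has the form $p^sf/g_N$, where $|s|\le N$ and $f$ is a polynomial of degree at most $N+\deg g_N$. Such elements span a space of dimension $O(N^3)$. Therefore $\operatorname{GK}D_m\le3m$. Finally, $D_{m+1}$ contains the polynomial ring $D_m[h_{m+1}]$. ∎

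**1.1.7 Lemma.** *Let $k>m\ge0$. If a $(T_k,D_m)$-bimodule $M$ is finitely generated over $D_m$, then $M=0$.*

*Proof.* Each $q_i$ acts as a surjective endomorphism of the noetherian module $M$, so it acts injectively. Since $q_ie_i=0$, we get $e_iM=0$. Hence the left action factors through $D_k$.

If $M\neq0$, then the simple algebra $D_k$ embeds into $\operatorname{End}_{D_m}(M)$. If $M$ has $r$ generators, the latter is a homomorphic image of a subalgebra of $M_r(D_m)$. This gives $\operatorname{GK}D_k\le\operatorname{GK}D_m$, contrary to Lemma 1.1.6. ∎

**1.1.8 Remark.** The algebras $R_X$ are exactly the prime quotients of $T_n$, as is known for $\mathbb A_n$ and $\mathbb I_n$ from [1, 2]. Indeed, $F_X$ is a simple ring because $C_X$ is simple, and the module $F_XV_X=V_X$ is faithful. So every nonzero ideal of $R_X$ contains $F_X$, and $R_X$ is prime.

Conversely, let $P$ be a prime ideal of $T_n$ and let $X=\{i\colon e_i\notin P\}$. The image of $P$ in $R_X$ does not contain $F_X$, which is the product of the images of the ideals $J_i$, $i\in X$. So this image is zero.

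### 1.2. Annihilating pairs

**1.2.1 Notation.** From now on $\sigma$ is an endomorphism of $T_n$, and
$$P_i=\sigma(p_i),\qquad Q_i=\sigma(q_i),\qquad H_i=\sigma(h_i),\qquad E_i=\sigma(e_i).$$
The image of $a\in T_n$ in $D_n$ is written $\bar a$. Since $D_n$ is a domain and $Q_iP_i=1$, the element $\bar P_i$ is a unit and $\bar E_i=0$. Thus $\sigma$ induces an endomorphism $\sigma_\emptyset$ of $D_n$. By Lemma 1.1.6, $\bar P_i$ is homogeneous. Its degree is denoted by $(d_{i1},\dots,d_{in})$.

**1.2.2 Lemma.** *The matrix $(d_{ij})$ is nonsingular.*

*Proof.* Suppose that $\sum_ic_id_{ij}=0$ for all $j$, where $c_i\in\mathbb Z$. Then $u=\bar P_1^{c_1}\cdots\bar P_n^{c_n}$ is a unit of degree zero, and $[\bar H_k,u]=c_ku$ by (1). The component of degree zero of $[\bar H_k,u]$ vanishes, because $\Lambda^{\otimes n}$ is commutative. So $c_k=0$ for every $k$. ∎

**1.2.3 Notation.** Fix $j\in[n]$. Let $\Delta$ be the division ring of fractions of $C_{\{j\}}$, and let $W=V\otimes\Delta$. This is a right vector space over $\Delta$ with the basis $v_0,v_1,\dots$, and $R_{\{j\}}$ acts on it faithfully by $\Delta$-linear maps. Dimensions of subspaces of $W$ are taken over $\Delta$. Let $W_N$ be the span of $v_0,\dots,v_{N-1}$. The *degree* of a nonzero $w\in W$ is the largest $k$ such that $v_k$ occurs in $w$.

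If $a\in T_n$ and $\bar a=\sum_sp_j^sf_s(h_j)$ with $f_s\in\Lambda\otimes C_{\{j\}}$, then
$$av_k=\sum_sv_{k+s}\,f_s(k)\qquad\text{for all large }k. \tag{2}$$
Here $f_s\ne0$ implies that $f_s(k)\neq0$ for all large $k$, as is seen by expanding $f_s$ in a $K$-basis of $C_{\{j\}}$.

The elements $P_i^sE_iQ_i^s$ are orthogonal idempotents, and $\sum_{s<r}P_i^sE_iQ_i^s=1-P_i^rQ_i^r$. Hence, on $W$,
$$\ker Q_i^r=\bigoplus_{s<r}P_i^sE_iW. \tag{3}$$
We put $U_i=\bigcup_r\ker Q_i^r$.

**1.2.4 Lemma.** *We have $\dim E_iW=d_{ij}$; in particular $d_{ij}\ge0$. If $d_{ij}>0$, then $U_i$ has finite codimension in $W$.*

*Proof.* Let $d=d_{ij}$. By (2), $P_iv_k=v_{k+d}u_k$ with $0\ne u_k\in\Delta$ for all large $k$. So, for all large $N$, the map $P_i$ takes $W_N$ into $W_{N+d}$ and induces a bijection $W/W_N\to W/W_{N+d}$. Since $P_i$ is injective, $d\ge0$ and $P_iW$ has codimension $d$. The first claim follows from $W=P_iW\oplus E_iW$.

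Let $d>0$, and enlarge $N$ so that $E_iW\subseteq W_N$. By (3), $\ker Q_i^r$ has dimension $rd$ and is contained in $W_{N+rd}$. Thus the image of $W_{N+rd}$ in $W/U_i$ has dimension at most $N$, for every $r$. Hence $\dim W/U_i\le N$. ∎

The annihilator of $W$ in $\sigma(T_n)$ is not yet known to be prime. Nevertheless, it contains one member of each of the following pairs.

**1.2.5 Theorem.** *If $i\ne k$, then $E_i\,\sigma(T_n)\,E_k\,W=0$, and at least one of the spaces $E_iW$, $E_kW$ is zero. Consequently, every row and every column of $(d_{ij})$ has exactly one nonzero entry, and this entry is positive.*

*Proof.* The space $E_iW$ is finite dimensional and invariant under $P_k$ and $Q_k$. On it, $Q_kP_k=1$ implies $P_kQ_k=1$. So $E_iE_kW=0$. The first assertion follows because $e_iT_ne_k\subseteq T_ne_ie_kT_n$.

Suppose that $E_iW$ and $E_kW$ are both nonzero. By Lemma 1.2.4, $U_i\cap U_k\ne0$. The commuting operators $Q_i,Q_k$ preserve this space and are locally nilpotent on it. So they kill a common vector $w\neq0$. Then $E_iE_kw=w$, a contradiction.

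In view of Lemma 1.2.4, the $j$-th column of $(d_{ij})$ has at most one nonzero entry, and its entries are nonnegative. As $j$ was arbitrary, it remains to use Lemma 1.2.2. ∎

**1.2.6 Definition.** We call $\sigma$ *normalized* if the matrix $(d_{ij})$ is diagonal.

By Theorem 1.2.5, every endomorphism becomes normalized after composition with an automorphism that permutes the tensor factors.

### 1.3. The form of $\sigma_\emptyset$

**1.3.1 Proposition.** *Let $\sigma$ be normalized and let $j\in[n]$. Then $d_{jj}=1$ and $\bar H_j=h_j+c_j$ for some $c_j\in\mathbb Z$.*

*Proof.* We use Notation 1.2.3 and write $H=H_j$, $U=U_j$, $d=d_{jj}>0$. By (1), $H$ acts on $P_j^sE_jW$ as the scalar $s$. So (3) shows that every $w\in U$ satisfies
$$H(H-1)\cdots(H-r)\,w=0\qquad\text{for some }r\ge 0. \tag{4}$$
The vectors $v_k$ for which $k$ is not the degree of any element of $U$ are linearly independent modulo $U$. Hence, by Lemma 1.2.4, $U$ contains vectors of every sufficiently large degree.

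Write $\bar H=\sum_sp_j^sf_s(h_j)$ as in (2). Suppose that the largest $s$ with $f_s\ne0$ is positive. Then $H$ raises every sufficiently large degree by exactly $s$, which contradicts (4). So no positive power of $p_j$ occurs in $\bar H$.

Consider the endomorphism $a\mapsto\sigma(a^\top)^\top$. It sends $p_i$ to $Q_i^\top$ and $h_j$ to $H^\top$. Both inversion and transposition reverse degrees in $D_n$, so this endomorphism is also normalized. Applying the previous paragraph to it, we see that no negative power of $p_j$ occurs in $\bar H$. Therefore $\bar H=f(h_j)$ for some $f\in\Lambda\otimes C_{\{j\}}$, and $Hv_k=v_kf(k)$ for large $k$.

For large $k$ the operator $H$ preserves $W_k$. Apply (4) to a vector $w\in U$ of degree $k$ and compare the coefficients of $v_k$. We get
$$f(k)(f(k)-1)\cdots(f(k)-r)=0$$
in the division ring $\Delta$. So $f(k)\in\mathbb N$ for all large $k$. Expanding $f$ in a $K$-basis of $C_{\{j\}}$ containing $1$, we conclude that $f\in\Lambda$.

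The equality $HP_j=P_j(H+1)$, applied to $v_k$, now gives $f(k+d)=f(k)+1$ for large $k$. The rational function $f(h)-h/d$ thus takes one value infinitely often, so it is a constant $c_j$. Since $k/d+c_j\in\mathbb N$ for all large $k$, we must have $d=1$ and $c_j\in\mathbb Z$. ∎

**1.3.2 Corollary.** *If $\sigma$ is normalized, then $\sigma_\emptyset$ is an automorphism of $D_n$.*

*Proof.* The map $\sigma_\emptyset$ is injective because $D_n$ is simple. Clearing denominators, we see that it sends $f(h_j)$ to $f(h_j+c_j)$ for every $f\in\Lambda$. As $c_j\in\mathbb Z$, its image contains $\Lambda^{\otimes n}$. The image also contains $\bar P_j^{\pm1}$, and $\bar P_j=p_ju_j$ for a unit $u_j$ of $\Lambda^{\otimes n}$. Hence it contains $p_j^{\pm1}$. ∎

## 2. Endomorphisms of $T_n$

In Part 2.1 we show that a normalized endomorphism acts on every quotient $R_X$. In Part 2.2 bijectivity is transferred from $R_X/F_X$ to $R_X$. These two steps are combined in Part 2.3.

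### 2.1. Invariance of the ideals $J_i$

**2.1.1 Proposition.** *If $\sigma$ is normalized, then $\sigma(J_i)\subseteq J_i$ for every $i$. Hence $\sigma$ induces an endomorphism $\sigma_X$ of $R_X$ for every $X\subseteq[n]$.*

*Proof.* We show by induction on $|X|$ that the image of $E_i$ in $R_X$ is zero whenever $i\notin X$. For $X=\emptyset$ this was noted in 1.2.1. For $X=\{j\}$ it follows from Lemma 1.2.4, since $d_{ij}=0$ and $R_{\{j\}}$ acts faithfully on $W$.

Let $|X|\ge2$. By the inductive hypothesis and Lemma 1.1.5, the image of $E_i$ in $R_X$ belongs to $F_X$. So $M=E_iV_X$ is finitely generated over $C_X\simeq D_{n-|X|}$. The $n-1$ tensor factors of $T_n$ other than the $i$-th commute with $e_i$. Through $\sigma$, they make $M$ a $(T_{n-1},C_X)$-bimodule. Since $n-1>n-|X|$, Lemma 1.1.7 yields $M=0$. As $V_X$ is faithful, $E_i$ vanishes in $R_X$.

For $X=[n]\setminus\{i\}$ we obtain $E_i\in J_i$. ∎

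### 2.2. Lifting through the matrix ideal

**2.2.1 Notation.** Fix a nonempty set $X\subseteq[n]$ and write $R=R_X$, $\mathcal F=F_X$, $C=C_X$. Let $\tau$ be an endomorphism of $R$ such that $\tau(\mathcal F)\subseteq\mathcal F$ and the induced endomorphism of $R/\mathcal F$ is bijective. Put $S=\tau(R)$ and $G=\tau(\mathcal F)$. Then $G$ is an ideal of $S$, and
$$R=S+\mathcal F,\qquad S\cap\mathcal F=G. \tag{5}$$
A *lift* of $a\in R$ is an element $\tilde a\in S$ with $\tilde a-a\in\mathcal F$.

For $N\ge1$ let $\Omega_N$ be the set of $\alpha\in\mathbb N^X$ having some coordinate at least $N$, and let
$$\varepsilon_N=\prod_{i\in X}(1-p_i^Nq_i^N)=\sum_{\alpha\notin\Omega_N}e_{\alpha\alpha}\in\mathcal F .$$
Every finite subset of $\mathcal F$ lies in $\varepsilon_N\mathcal F\varepsilon_N$ for all large $N$.

**2.2.2 Lemma.** *If $f\in\mathcal F$, then $\tau(\varepsilon_N)f=f=f\tau(\varepsilon_N)$ for all large $N$.*

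*Proof.* We first show that $M=V_X/GV_X$ is zero. By (5), $S/G\simeq R/\mathcal F$. So $M$ is an $(R/\mathcal F,C)$-bimodule, on which $a\in R$ acts as any of its lifts. We write $a*m$ for this action.

Choose lifts $\tilde h_i$, $i\in X$, and an integer $N$ such that all $\tilde h_i-h_i$ lie in $\varepsilon_N\mathcal F\varepsilon_N$. Let $M_0$ be the image of $\varepsilon_NV_X$ in $M$. It is a finitely generated $C$-module, invariant under every $h_i$, $i\in X$. For $\alpha\in\Omega_N$, the image $m_\alpha$ of $v_\alpha$ satisfies $h_i*m_\alpha=\alpha_im_\alpha$. Moreover,
$$M=M_0+\sum_{\alpha\in\Omega_N}m_\alpha C. \tag{6}$$
Thus $h_i$ is diagonalizable on $M/M_0$, with eigenvalues in $\mathbb N$. Consequently, every eigenvector of $h_i$ in $M$ whose eigenvalue is a negative integer belongs to $M_0$. The eigenspaces form a direct sum of $C$-submodules, and $M_0$ is noetherian. So only finitely many negative integers are eigenvalues of $h_i$ on $M$.

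Let $\alpha\in\Omega_N$. By (1), $q_i^r*m_\alpha$ is either zero or an eigenvector of $h_i$ with the eigenvalue $\alpha_i-r$. Hence, for large $r$, we have $q_i^r*m_\alpha=0$ for all $i\in X$. It follows that $m_\alpha=\varepsilon_r*m_\alpha$. But $\varepsilon_r\in\mathcal F$ acts on $M$ as zero, so $m_\alpha=0$.

By (6), $M=M_0$. This is a $(T_n,C)$-bimodule, finitely generated over $C\simeq D_{n-|X|}$. Lemma 1.1.7 shows that $M=0$.

Therefore every $v\in V_X$ is a finite sum of vectors $\tau(f')v'$ with $f'\in\mathcal F$ and $v'\in V_X$. This implies that $\tau(\varepsilon_N)v=v$ for all large $N$. Applying this to the finitely many nonzero columns of $f$, we get $\tau(\varepsilon_N)f=f$.

The endomorphism $a\mapsto\tau(a^\top)^\top$ also satisfies the assumptions of 2.2.1, and $\varepsilon_N^\top=\varepsilon_N$. So $\tau(\varepsilon_N)^\top f^\top=f^\top$ for large $N$, which is the second equality. ∎

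**2.2.3 Proposition.** *We have $\tau(\mathcal F)=\mathcal F$, and $\tau$ is an automorphism of $R$.*

*Proof.* By Lemma 2.2.2,
$$\mathcal F=G\mathcal FG. \tag{7}$$
In particular $G\ne0$. Since $\mathcal F$ is a simple ring, $\tau$ is injective on $\mathcal F$ and $G$ is a simple ring. It remains to prove that $G=\mathcal F$.

Choose lifts of the elements $p_i,q_i,h_i$, $i\in X$. Fix $N$ such that each of these elements differs from its lift by an element of $\varepsilon_N\mathcal F\varepsilon_N$. Write $\varepsilon=\varepsilon_N$, $\Omega=\Omega_N$, and put
$$G_0=\{y\in G\colon \varepsilon y=y\varepsilon=0\}.$$
If $y\in G_0$ and $a$ is one of the elements $p_i,q_i,h_i$, $i\in X$, then
$$ay=\tilde ay\in G,\qquad ya=y\tilde a\in G. \tag{8}$$

We claim that $G_0\ne0$. Choose $L$ with $\tau(\varepsilon_L)\varepsilon=\varepsilon=\varepsilon\tau(\varepsilon_L)$. The element $y=\tau(\varepsilon_{L+1}-\varepsilon_L)$ is nonzero and is annihilated on both sides by $\tau(\varepsilon_L)$. Hence $y\in G_0$.

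For $\alpha,\beta\in\Omega$ let $C_{\alpha\beta}=\{c\in C\colon ce_{\alpha\beta}\in G\}$. Each $h_i$ commutes with $\varepsilon$. So, by (8), $G_0$ is invariant under left and right multiplication by the $h_i$, $i\in X$. The spaces $Ce_{\alpha\beta}$ are the joint eigenspaces of these multiplications in $\mathcal F$. Therefore
$$G_0=\bigoplus_{\alpha,\beta\in\Omega}C_{\alpha\beta}e_{\alpha\beta}.$$

Let $\alpha,\beta\in\Omega$, and let $\alpha'$ be obtained by increasing the $i$-th coordinate of $\alpha$ by one. Then $\alpha'\in\Omega$, $p_ie_{\alpha\beta}=e_{\alpha'\beta}$ and $q_ie_{\alpha'\beta}=e_{\alpha\beta}$. By (8), $C_{\alpha\beta}=C_{\alpha'\beta}$. Any two elements of $\Omega$ have a common upper bound, so $C_{\alpha\beta}$ does not depend on $\alpha$. Right multiplications show in the same way that it does not depend on $\beta$. Denote this nonzero subspace of $C$ by $C_0$.

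Let $c\in C$, viewed as $1\otimes c\in R$, and let $\tilde c$ be its lift. Choose $\alpha\in\Omega$ such that the finite matrix $\tilde c-c$ has zero row and zero column at $\alpha$. For $c_0\in C_0$ we get
$$cc_0e_{\alpha\alpha}=\tilde c\,(c_0e_{\alpha\alpha})\in G,\qquad c_0ce_{\alpha\alpha}=(c_0e_{\alpha\alpha})\,\tilde c\in G .$$
So $C_0$ is an ideal of the simple algebra $C$, whence $C_0=C$.

Finally, fix $\alpha\in\Omega$ and let $z=e_{\alpha\alpha}$. Then $z\in G$ and $z\mathcal Fz=Cz\subseteq G$. Since $G$ is simple and $z$ is a nonzero idempotent, $G=GzG$. By (7),
$$\mathcal F=GzG\,\mathcal F\,GzG\subseteq G(z\mathcal Fz)G\subseteq G .$$
Thus $\tau$ is bijective both on $\mathcal F$ and on $R/\mathcal F$, and hence on $R$. ∎

### 2.3. Endomorphisms as automorphisms

The preceding steps now give the main result.

**2.3.1 Theorem.** *Let $K$ be a field of characteristic zero. Let $\Lambda$ be an algebra such that $K[h]\subseteq\Lambda\subseteq K(h)$, invariant under $h\mapsto h\pm1$. Then, for every $n\ge1$, each endomorphism of $T_n=T(\Lambda)^{\otimes n}$ is an automorphism.*

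*Proof.* We may assume that the endomorphism $\sigma$ is normalized. The maps $\sigma_X$ of Proposition 2.1.1 commute with the natural maps $R_X\to R_Y$. So $\sigma_X$ preserves each ideal $L_k$ of Lemma 1.1.5, and in particular it preserves $F_X$.

We prove by induction on $|X|$ that $\sigma_X$ is bijective and $\sigma_X(F_X)=F_X$. For $X=\emptyset$ this is Corollary 1.3.2.

Let $X\ne\emptyset$ and $0\le k<|X|$. By Lemma 1.1.5, $\sigma_X$ acts on $L_k/L_{k+1}$ as the direct sum of the restrictions of $\sigma_Y$ to $F_Y$, where $Y\subseteq X$ and $|Y|=k$. These are bijective by the inductive hypothesis. Hence $\sigma_X$ induces a bijection of $L_0/L_{|X|}=R_X/F_X$. Proposition 2.2.3, applied to $\tau=\sigma_X$, completes the inductive step.

The case $X=[n]$ is the assertion of the theorem. ∎

## 3. Applications

Bavula's conjecture and a description of the solutions of (1) are obtained in Part 3.1. Commutative coefficient rings are treated in Part 3.2. In Part 3.3 we compare $\mathbb I_n$ with three related algebras.

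### 3.1. The algebras $\mathbb I_n$ and $\mathbb A_n$

Theorem 2.3.1 and Examples 1.1.3 yield the following.

**3.1.1 Corollary.** *For every $n\ge1$, each endomorphism of $\mathbb I_n$ is an automorphism. The same holds for the Jacobian algebra $\mathbb A_n$.*

For a permutation $\pi$ of $[n]$ and nonzero scalars $\lambda_i$, the rules
$$p_i\mapsto\lambda_ip_{\pi(i)},\qquad q_i\mapsto\lambda_i^{-1}q_{\pi(i)},\qquad h_i\mapsto h_{\pi(i)}$$
define an automorphism of $\mathbb I_n$, which we call *monomial*. The main theorem of [3] states that every automorphism of $\mathbb I_n$ is the composition of a monomial automorphism and an inner one.

**3.1.2 Corollary.** *Suppose that $P_i,Q_i,H_i\in\mathbb I_n$, $i\in[n]$, satisfy the relations (1), and that elements with different indices commute. Then they generate $\mathbb I_n$. Moreover, there exist a unit $u\in\mathbb I_n$, a permutation $\pi$ and nonzero scalars $\lambda_i$ such that*
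$$P_i=\lambda_i\,up_{\pi(i)}u^{-1},\qquad Q_i=\lambda_i^{-1}uq_{\pi(i)}u^{-1},\qquad H_i=uh_{\pi(i)}u^{-1}.$$

*Proof.* The relations (1) define $\mathbb I_1$, see [2]; we recall the reason. The algebra defined by them is spanned by the elements $p^kh^rq^l$. In it,
$$pf(h)q=f(h-1)-f(-1)e$$
for every polynomial $f$. So it is spanned by $p^kh^r$ $(k,r\ge0)$, $h^rq^l$ $(r\geq 0,\ l\ge1)$ and $p^keq^l$ $(k,l\ge 0)$. These elements are linearly independent in $\mathbb I_1$: the first two families map to a basis of $D$, and the third is a basis of $F$.

Hence the given elements determine an endomorphism of $\mathbb I_n=\mathbb I_1^{\otimes n}$. It remains to apply Corollary 3.1.1 and the theorem quoted from [3]. ∎

### 3.2. Operators depending on parameters

**3.2.1 Corollary.** *Let $C$ be a commutative $K$-algebra. Then every $C$-algebra endomorphism $\sigma$ of $C\otimes\mathbb I_n$ is an automorphism.*

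*Proof.* Since $\mathbb I_n$ is finitely generated, $\sigma$ is defined over a finitely generated subalgebra of $C$. So we may assume that $C$ is noetherian.

Suppose that $\sigma$ is not bijective. Passing to a quotient of $C$, we may assume that $\sigma$ induces a bijection of $(C/\mathfrak b)\otimes\mathbb I_n$ for every nonzero ideal $\mathfrak b$. Let $0\ne c\in C$. Tensor the exact sequence
$$0\longrightarrow C/\operatorname{ann}(c)\overset{c}{\longrightarrow}C\longrightarrow C/cC\longrightarrow0$$
with $\mathbb I_n$ over $K$. If $\operatorname{ann}(c)\ne0$, then the five lemma shows that $\sigma$ is bijective, a contradiction. So $C$ is a domain.

The snake lemma, applied to the same sequence, now shows that every $c\ne0$ acts bijectively on the kernel and on the cokernel of $\sigma$. Hence these modules are unchanged by extension of scalars to the field of fractions of $C$. By Corollary 3.1.1 over that field, both are zero. This is again a contradiction. ∎

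### 3.3. Related algebras

Corollary 3.1.1 says nothing about Dixmier's question for $A_n$, because very few endomorphisms of $A_n$ extend to $\mathbb I_n$.

**3.3.1 Proposition.** *An endomorphism of $A_n$ extends to an endomorphism of $\mathbb I_n$ if and only if it is the restriction of a monomial automorphism.*

*Proof.* Monomial automorphisms preserve $A_n$. Conversely, let $\sigma$ be an endomorphism of $\mathbb I_n$ with $\sigma(A_n)\subseteq A_n$. We may assume that $\sigma$ is normalized.

The units of $K[h_1,\dots,h_n]$ are scalars. So Proposition 1.3.1 gives nonzero $\lambda_j\in K$ such that
$$\sigma_\emptyset(q_j)=\lambda_j^{-1}q_j,\qquad \sigma_\emptyset(h_jp_j)=\lambda_j(h_j+c_j)p_j .$$
The simple algebra $A_n$ embeds into $D_n$ as a graded subalgebra. Its component in the degree of $p_j$ is $K[h_1,\dots,h_n]h_jp_j$. Hence $c_j=0$. It follows that $\sigma(\partial_j)=\lambda_j^{-1}\partial_j$ and $\sigma(x_j)=\lambda_jx_j$. ∎

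**3.3.2 Examples.** Theorem 2.3.1 passes neither to the simple quotient of $\mathbb I_1$ nor to its subalgebra $K[B]$.

(a) For $\Lambda=K[h]$, the rules $p\mapsto p^2$, $h\mapsto h/2$ define an endomorphism of $D$. Its image lies in the components of even degree. So Corollary 1.3.2 depends on the existence of a lifting to $T$.

(b) The rules $p\mapsto e+p^2q$, $q\mapsto e+pq^2$ define an endomorphism of $K[B]$ that induces the identity on $K[B]/F\simeq K[p,p^{-1}]$. It is not surjective, since its image preserves the line $Kv_0$. So Proposition 2.2.3 fails without the operators $h_i$.
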